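\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz}

\title{The Exact Running Time of Greedy Reduction on Metric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{abstract}
Backman showed that the greedy reduction of a divisor of degree $d$ on a metric graph has worst case ordinal running time $\omega^{\Theta(d)}$. We prove that for $d\geq 5$ the supremum of the running times is exactly $\omega^{\lfloor (d-3)/2\rfloor}$. The supremum is the same on one fixed graph of genus three, which gives a negative answer to Norine's question of whether the exponent can be bounded in terms of the genus. We also characterize the metric graphs on which greedy reduction always terminates in finitely many steps, and show that on every other graph the worst case is $\omega^{d/2-O(1)}$.
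\end{abstract}

\maketitle

\section{Introduction}

Reduced divisors are the main combinatorial tool behind the Riemann--Roch theorem for graphs of Baker and Norine \cite{BN}. That theorem was extended to metric graphs by Gathmann and Kerber \cite{GK} and by Mikhalkin and Zharkov \cite{MZ}, and in this setting too every divisor is equivalent to a unique $q$-reduced divisor \cite{HKN,MZ}. If a divisor has no debt away from $q$, one finds its reduced form by pushing chips across cuts toward $q$. Luo \cite{Luo} proved that finitely many pushes suffice when the cuts are chosen by a metric version of Dhar's burning algorithm \cite{Dhar}.

The greedy algorithm chooses the cuts arbitrarily. Backman \cite{Backman} discovered that it can imitate the Euclidean algorithm, and so may run forever. An infinite run converges and can be resumed from its limit, so the running time is an ordinal. For divisors of degree $d$, Backman gave the upper bound $\omega^{d}$, and he obtained running time $\omega^k$ on a graph glued from $k$ copies of his Euclidean example. Together these give his main theorem, that the worst case is $\omega^{\Theta(d)}$. His paper ends with a question of Norine: is there a bound $\omega^{f(g)}$ in terms of the genus $g$, with $f$ polynomial or even linear? Backman and Huynh \cite{BH} later proved an analogous theorem for the Ford--Fulkerson algorithm, again up to a constant factor in the exponent. We know of no earlier improvement of the bounds in \cite{Backman}, and of no earlier answer to Norine's question.

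In this paper we determine the worst case exactly. For $k\geq1$, a greedy reduction lasting $\omega^k$ steps is possible in degree $d$ if and only if $d\geq 2k+5$. In particular, seven chips are necessary and sufficient for an infinite reduction. For $d\geq 5$ the supremum of all running times is $\omega^{\lfloor (d-3)/2\rfloor}$ (Theorem \ref{main}). The extremal examples all live on a single graph of genus three, so no function $f$ as in Norine's question exists. We then show that every metric graph with a base point behaves in one of two ways, according to a simple topological criterion: either all greedy reductions are finite, or the worst case is $\omega^{d/2-O(1)}$ (Theorem \ref{dichotomy}). Graphs of genus at most two are always of the first kind.

Our lower bounds use Backman's subtraction by a pair of firings and his idea of recharging one Euclidean algorithm from another. The new point is that all of the numbers can be stored on the same edges. We run the Euclidean algorithm on the golden ratio, as in Zwick's examples for network flows \cite{Zwick}. The upper bounds in \cite{Backman} and \cite{BH} find one more chip at a vertex, or one more extreme arc, for each power of $\omega$. We follow the same inductive scheme, but a commensurability argument gains two chips for each power. The additive constant comes from a study of the cohomology classes of the occupied edges.

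\section{Metric Chip-Firing, Blocks, and Cycles}

Let $\Gamma$ be a compact connected metric graph with a base point $q$. The set $V$ of \emph{vertices} consists of $q$ and the points of valence other than two. The set $E$ of \emph{edges} consists of the components of $\Gamma\setminus V$, so edges are open intervals. An \emph{arc} is an oriented edge. We write $\ell$ for the least length of an edge. The \emph{genus} is the first Betti number.

Reduction is applied to divisors $D$ which are nonnegative away from $q$. The coefficient $D(q)$ has no influence on the process, so we assume that $D$ is effective and regard it as a set of $d=\deg(D)$ labelled chips on $\Gamma$. Thus our upper bounds hold with $d=\sum_{p\neq q}D(p)$, whatever $D(q)$ may be. All of our examples have $D(q)=0$.

A \emph{firing} of \emph{length} $\epsilon>0$ is given by a partition $\Gamma=X\sqcup Z\sqcup Y$. Here $X$ and $Y$ are nonempty, closed and connected, $q\in Y$, and $Z$ is a finite disjoint union of open intervals of length $\epsilon$, each contained in an edge and having one end in $X$ and the other in $Y$. The firing moves one chip across each interval from $X$ to $Y$. All other chips, including any which lie in $Z$, stay where they are. The firing is \emph{legal} if the required chips are present, and \emph{maximal} if some moving chip arrives at a vertex. These are the firings of \cite[Section 2]{Backman}. We have assigned the ends of the intervals to $X$ and $Y$, so that a vertex from which a chip departs belongs to $X$, as it does in the examples there.

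A divisor is \emph{$q$-reduced} if it has no legal firing. Every legal firing can be lengthened to a maximal one, and a \emph{greedy reduction} is a succession of maximal legal firings. A firing is \emph{internal} if $X$ contains no vertex. In that case $X$ is a point or a segment of an edge, and two chips on this edge move away from each other.

We will use the decomposition of the graph $(V,E)$ into \emph{blocks}, with bridges and loops counted as blocks. Each simple cycle lies in one block, a simple path with both ends in a block $B$ stays in $B$, and $B\setminus\{y\}$ is connected for each vertex $y$ of $B$. The \emph{root} $r_B$ is the point of $B$ nearest to $q$. It is a vertex, and every path from $q$ to $B$ contains it. Since $X$ and $Y$ are connected, any two intervals of a firing lie on a common simple cycle. Hence all of its intervals lie in one block $B$, and we call it a \emph{$B$-firing}. For a $B$-firing, $X\cap B$ is connected and $r_B\in Y$.

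An arc $\vec e$ has a \emph{class} $[\vec e\,]\in H^1(\Gamma,\Q)$, whose value on a closed walk is the signed number of times the walk traverses $\vec e$. A closed walk enters $X$ as often as it leaves. So if a firing moves its chips along the arcs $\vec e_1,\dots,\vec e_n$, then
\begin{equation}\label{cut}
[\vec e_1]+\dots+[\vec e_n]=0.
\end{equation}
This is the familiar reason why firings preserve the Abel--Jacobi image of a divisor \cite{MZ}. If $H$ is a block with a vertex removed, we write $[\vec e\,]_H$ for the restriction of $[\vec e\,]$ to $H^1(H,\Q)$. These classes take the values $0,\pm1$ on simple cycles. Therefore two of them which are nonzero and proportional agree up to sign, and the two edges then lie on the same simple cycles of $H$.

\section{Infinite Greedy Reduction with Seven Chips}\label{example}

Let $\Gamma_0$ have vertices $u,v,q$, three edges $e_1,e_2,e_3$ joining $u$ to $v$, and two more edges $uq$ and $vq$. The edge lengths are arbitrary. The genus of $\Gamma_0$ is three.

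\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.9]
\draw (0,0) .. controls (1.5,1.3) and (4.5,1.3) .. (6,0);
\draw (0,0) -- (6,0);
\draw (0,0) .. controls (1.5,-1.3) and (4.5,-1.3) .. (6,0);
\draw (0,0) .. controls (0.2,-1.6) and (1.5,-2) .. (3,-2);
\draw (6,0) .. controls (5.8,-1.6) and (4.5,-2) .. (3,-2);
\fill (0,0) circle (2pt) node[left] {$u$};
\fill (6,0) circle (2pt) node[right] {$v$};
\fill (3,-2) circle (2pt) node[below] {$q$};
\node at (3,1.22) {$e_1$};
\node at (3,0.24) {$e_2$};
\node at (3,-0.74) {$e_3$};
\end{tikzpicture}
\caption{The graph $\Gamma_0$.}
\end{figure}

Fix $k\geq0$. We use $2k+5$ chips. The chips $a_0,\dots,a_k$ lie in $e_1\cup\{v\}$, the chips $b_0,\dots,b_k$ lie in $e_2\cup\{v\}$, and a chip $c$ lies at $u$. Finally, two \emph{outer} chips lie on $uq$ and $vq$, at distance $z$ past the midpoints in the direction of $q$. Choose an $a$-chip and a $b$-chip, neither of them at $v$, and let $t$ be the smaller of their distances to $v$ along their edges. An \emph{exchange} consists of the following two firings.

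\smallskip
\emph{Firing 1.} Move the two chosen chips a distance $t$ toward $v$, move $c$ a distance $t$ along $e_3$, and move the outer chip on $uq$ a distance $t$ toward $q$. Here $X$ is a star with center $u$, and $Y$ is connected through the edge $vq$. One of the chosen chips reaches $v$.

\emph{Firing 2.} Choose any $a$-chip and any $b$-chip, and move them a distance $t$ away from $v$ along $e_1$ and $e_2$. Move $c$ back to $u$, and move the outer chip on $vq$ a distance $t$ toward $q$. Here $X$ is a star with center $v$, and $Y$ is connected through the edge $uq$. The chip $c$ reaches $u$.
\smallskip

An exchange adds $t$ to $z$. It preserves the sum of the distances from the $a$-chips to $v$, and likewise for the $b$-chips. Both firings are legal and maximal, provided that these two sums are less than $\ell$ and that $z$ remains less than $\ell/2$.

Let $\phi=(\sqrt5-1)/2$, so that $\phi+\phi^2=1$. We say that the chips are in \emph{state} $(s_0,\dots,s_k)$ if $a_j$ and $b_j$ are at distances $s_j$ and $\phi s_j$ from $v$ for every $j$. Suppose that $i\geq1$ and $s_i>0$. A \emph{round at level $i$} consists of two exchanges, each of which uses $a_i$ and $b_i$ in Firing 1. The first has $t=\phi s_i$ and uses $a_{i-1}$ and $b_i$ in Firing 2. The second has $t=\phi^2s_i$ and uses $a_i$ and $b_{i-1}$ in Firing 2. Afterwards $a_i$ and $b_i$ are at distances $\phi^2s_i$ and $\phi^3s_i$ from $v$, and the distances of $a_{i-1}$ and $b_{i-1}$ have grown by $\phi s_i$ and $\phi^2s_i$. So the chips are again in a state, and the effect of the round is
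\begin{equation}\label{round}
(s_{i-1},\ s_i,\ z)\longmapsto(s_{i-1}+\phi s_i,\ \phi^2s_i,\ z+s_i).
\end{equation}

\begin{theorem}
Some divisor of degree seven on $\Gamma_0$ has an infinite greedy reduction.
\end{theorem}

\begin{proof}
Take $k=1$ and start in state $(0,s)$ with $z=0$, where $0<s<\phi\ell/2$. Under repeated rounds at level 1, the number $s_1$ stays positive and $z$ stays below $s\sum_{n\geq0}\phi^{2n}=s/\phi<\ell/2$. Hence the rounds can be repeated forever.
\end{proof}

\section{Exact Running Time via Ordinal Numbers}

A greedy reduction \emph{with $\tau$ steps}, for an ordinal $\tau$, gives each chip a position at each time $\alpha\leq\tau$. We pass from time $\alpha$ to time $\alpha+1$ by a maximal legal firing of length $\epsilon_\alpha$, and at a limit time each chip is at the limit of its earlier positions. The convergence of an infinite reduction is \cite[Lemma 1]{Backman}. We need a bound valid for all ordinals, and we prove one by a potential function, in the spirit of Baker and Shokrieh \cite{BS}.

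\begin{lemma}\label{finite}
There is a constant $C$, depending only on $\Gamma$, $q$ and $d$, such that $\sum_{\alpha<\tau}\epsilon_\alpha\leq C$ for every greedy reduction with $d$ chips.
\end{lemma}

\begin{proof}
The reduced weighted Laplacian of a connected graph is invertible. So there is a continuous function $\psi$ on $\Gamma$, affine on each edge, whose outgoing slopes sum to 1 at each vertex other than $q$. For chips at $p_1,\dots,p_d$ let $\Psi=\sum_i\psi(p_i)$. The slopes of $\psi$ along the intervals of a firing sum to $\#(X\cap V)$, so the firing increases $\Psi$ by $\epsilon\cdot\#(X\cap V)$.

If $p$ and $p'$ lie on the same edge $(0,L)$, with coordinates $x$ and $x'$, put
\[
\theta(p,p')=\min(x,\,x',\,L-x,\,L-x').
\]
Otherwise put $\theta(p,p')=0$. This function is 1-Lipschitz in each variable, so a firing changes $\Theta=\sum_{i<j}\theta(p_i,p_j)$ by at most $d(d-1)\epsilon$. An internal firing replaces coordinates $x\leq x'$ by $x-\epsilon$ and $x'+\epsilon$. This lowers the term of the two moving chips by $\epsilon$. It does not raise the sum of their two terms with any third chip, because $\theta$ is concave along the edge in each variable.

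Hence every firing increases the continuous function $\Phi=d^2\Psi-\Theta$ on $\Gamma^d$ by at least $\epsilon$. By transfinite induction, $\sum_{\alpha<\tau}\epsilon_\alpha\leq\max\Phi-\min\Phi$.
\end{proof}

Each chip therefore travels a bounded distance, so the required limits always exist. A greedy reduction can thus be continued until the divisor is $q$-reduced. This happens at a countable ordinal, which is the \emph{running time}. We first bound the worst case from below. Recall that $\omega^k\cdot N$ is the sum of $N$ copies of $\omega^k$.

\begin{lemma}\label{lower}
Let $k\geq0$, $N\geq1$ and $d\geq2k+5$. Some divisor of degree $d$ on $\Gamma_0$ has a greedy reduction with at least $\omega^k\cdot N$ steps.
\end{lemma}

\begin{proof}
Surplus chips may be placed anywhere and ignored, so assume that $d=2k+5$. Start in state $(0,\dots,0,s)$ with $z=0$, where $0<s<\phi\ell/(2N(k+1))$. If $k=0$, we perform $N$ exchanges, each with $t=\phi s$.

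Let $k\geq1$. For $1\leq i\leq k$ we define a procedure $P_i$, which applies when $s_i>0$ and $s_j=0$ for $0<j<i$. It consists of $\omega$ repetitions of the following: perform a round at level $i$ and then, if $i>1$, perform $P_{i-1}$.

We claim that $P_i$ takes $\omega^i$ steps, adds $s_i$ to $s_0$, replaces $s_i$ by zero, and has no net effect on the other $s_j$. By \eqref{round} and induction on $i$, one repetition multiplies $s_i$ by $\phi^2$, passes the difference to $s_0$, and restores the condition under which $P_i$ applies. It takes four steps if $i=1$, and $4+\omega^{i-1}=\omega^{i-1}$ steps if $i>1$. The claim follows on passing to the limit.

After $P_k$ the state is $(s,0,\dots,0)$. Interchanging the labels $0$ and $k$ restores the initial state, so we can perform $P_k$ a total of $N$ times. By \eqref{round}, the quantity $z+\phi^{-1}\sum_j js_j$ is unchanged by rounds, and hence by their limits. So each performance of $P_k$ adds $ks/\phi$ to $z$. Thus $z\leq Nks/\phi<\ell/2$ throughout, and all of the firings are legal and maximal.
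\end{proof}

We turn to the upper bound. Fix a greedy reduction with $\tau$ steps on an arbitrary $\Gamma$, and a limit ordinal $\lambda\leq\tau$. A statement holds at \emph{late} times if it holds on some interval $[\alpha_0,\lambda)$ with $\alpha_0<\lambda$. It holds \emph{cofinally} if it holds somewhere in every such interval.

A chip is \emph{anchored} at time $\lambda$ if it is cofinally at a vertex. Its position at time $\lambda$ is then a vertex, which we call its \emph{anchor}. Every other chip lies in one fixed edge at late times, and is called \emph{floating}. Orient these edges arbitrarily, so that each floating chip has a class in $H^1(\Gamma,\Q)$. Let $W_\lambda$ be the span of these classes, and put
\[
m_\lambda=\#\{\text{anchored chips}\},\qquad \rho_\lambda=\dim W_\lambda,\qquad \nu_\lambda=d-m_\lambda-\rho_\lambda .
\]
Thus $\nu_\lambda$ is the dimension of the space of linear relations among the classes of the floating chips. We will show that $1\leq\nu_{\omega^k}\leq d-2k-4$.

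By Lemma \ref{finite}, at late times every anchored chip is at distance less than $\ell/2$ from its anchor. An anchored chip $c$ which is not at its anchor is called a \emph{counter}. Its \emph{value} $x_c$ is its distance from the anchor, and its arc $\vec e_c$ is its edge, oriented in the direction of the short path to the anchor. A firing \emph{creates} a counter if it moves the chip off its anchor, and \emph{kills} a counter if it returns the chip there. Both count as moving the counter. By maximality, every late firing kills a counter, and its length is the value of that counter.

\begin{lemma}\label{two}
At every late time,
\begin{equation}\label{balance}
\sum_{\text{counters }c}x_c\,[\vec e_c]\in W_\lambda\otimes\R,
\end{equation}
and the classes of the counters satisfy two independent rational linear relations modulo $W_\lambda$.
\end{lemma}

\begin{proof}
When an anchored chip moves a distance $\epsilon$ along an arc $\vec e$, in either direction relative to its anchor, the sum in \eqref{balance} changes by $-\epsilon[\vec e\,]$. By \eqref{cut}, a late firing therefore preserves this sum modulo $W_\lambda\otimes\R$. The sum depends continuously on the positions of the chips and is zero at time $\lambda$. This proves \eqref{balance}.

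Suppose that at a late time $\alpha$ all values lie in $\delta\mathbb Z$ for some $\delta>0$. Then $\epsilon_\alpha$ is a positive multiple of $\delta$, and all values at time $\alpha+1$ again lie in $\delta\mathbb Z$. By induction $\epsilon_{\alpha+n}\geq\delta$ for all finite $n$, contrary to Lemma \ref{finite}. So at every late time the values span a rational vector space of dimension at least two.

Write $x_c=\sum_j r_{cj}\beta_j$, where $(\beta_j)$ is a basis of this space. The rational matrix $(r_{cj})$ has rank at least two, and \eqref{balance} gives $\sum_c r_{cj}[\vec e_c]\in W_\lambda$ for every $j$.
\end{proof}

Choose a block $B$ such that $B$-firings occur cofinally. Let $U$ be the set of vertices $v$ of $B$ such that $B$-firings with $v\in X$ occur cofinally. Note that $r_B\notin U$.

\begin{lemma}\label{outer}
At late times, every counter on $B$ has its anchor in $U$. The set $U$ is nonempty, and every edge of $B$ with exactly one end in $U$ contains a floating chip. Consequently $\nu_\lambda\geq1$.
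\end{lemma}

\begin{proof}
A chip with anchor $y\notin U$ is cofinally at $y$, and no late firing moves it from $y$ into an edge of $B$. This proves the first assertion. Late $B$-firings kill counters on $B$, so $U$ is nonempty.

Let $e$ be an edge of $B$ joining $u\in U$ to $y\notin U$, and suppose that it contains no floating chip. At late times all chips on $e$ are counters anchored at $u$. Let $M$ be the largest of their values, or zero if there are none. If a late firing moves a chip along $e$ toward $u$, then $X\subset e$, since $X$ is connected and $y\notin X$. The firing is then internal, and it moves a second chip, at least as far from $u$ as the first, away from $u$. So no late firing decreases $M$, and by continuity $M$ is nondecreasing at late times. A late $B$-firing with $u\in X$ moves a chip along $e$ away from $u$, which makes $M$ positive. This is impossible, because $M$ tends to zero as the time tends to $\lambda$.

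The edges of $B$ with exactly one end in $U$ form a nonempty cut of $B$. When they are oriented away from $U$ their classes sum to zero, and this is a relation among the classes of the floating chips.
\end{proof}

In the next two lemmas $\lambda=\omega$. Let $y$ be a vertex of $B$ outside $U$, and let $H=B\setminus\{y\}$. Call an edge of $B$ \emph{separating} if it lies on no cycle of $H$, that is, if its class restricts to zero on $H$. The edges at $y$ are separating. The components which remain when the separating edges are deleted from $H$ will be called \emph{pieces}. A piece may be a single vertex, and each simple cycle of $H$ lies in one piece.

It is useful to look at a firing \emph{halfway}, when the moving chips are at the midpoints of their intervals. At that moment the counters being created and those being killed are all present.

\begin{lemma}\label{pieces}
There is no piece $R$ for which both of the following hold at late times.
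\begin{enumerate}
\item[(a)] Halfway through each firing, the classes $[\vec e_c]_H$ of the counters on $R$ span a space of dimension at most one.
\item[(b)] Each other piece carries either no counters, or exactly two. In the latter case they have opposite classes in $H^1(H,\Q)$, are created by the same firing, and are killed by the same firing.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $R$ is such a piece. We first show that the counters outside $R$ eventually have no influence on those on $R$.

A \emph{front} is either a single counter on a separating edge or a pair of counters as in (b). At late times every counter on $B$ lies on $R$ or belongs to a front. Deleting the one or two points of a front $F$ divides $H$ into two components, and the arcs of $F$ all point into the same one. For a pair, this holds because every simple cycle of $H$ through one of the points passes through the other, following one of the two arcs forward and the other backward. We call the component into which the arcs point the \emph{head side} of $F$, and the other the \emph{tail side}. The head side contains the anchors of $F$. Let $P(F)$ be its set of vertices, which does not change between the creation of $F$ and its killing. The piece $R$ lies entirely on one side of $F$.

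Look at a late $B$-firing halfway. Let $X^*$ be the union of $X\cap B$ with the open half-intervals already traversed. This is a connected subset of $H$ which contains no moving chip, but has every moving chip in its closure. So if the firing kills a front, then $X^*$ and all the other moving chips lie on the tail side of that front. If it creates a front, they lie on the head side. We deduce two facts.
\begin{enumerate}
\item[(i)] If the firing kills a front $F$ and creates a front $F'$, then $P(F)\subsetneq P(F')$.
\item[(ii)] If the firing moves a counter on $R$, then $R$ is on the head side of every front it creates, and on the tail side of every front it kills.
\end{enumerate}
Fact (ii) is immediate. For (i), the points of $F'$ lie on the tail side of $F$. So the union of $X^*$, the points of $F$ and the head side of $F$ is a connected set avoiding $F'$, and it lies on the head side of $F'$. The inclusion is strict because the anchors of $F'$ lie in $X^*$, on the tail side of $F$.

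Call a set of vertices $P$ \emph{recurrent} if infinitely many firings create a front $F$ with $P(F)=P$. Every counter is eventually killed, so at late times $P(F)$ is recurrent for every front $F$. Let $P$ be an inclusion-minimal recurrent set. By (i), a late firing which creates a front with this set kills no front. It must therefore kill a counter on $R$, and by (ii) the set $P$ contains the vertices of $R$. Since every recurrent set contains a minimal one, at late times $R$ is on the head side of every front. By (ii), a late firing which moves a counter on $R$ now kills no front. Hence:
\begin{enumerate}
\item[(iii)] Every late firing which moves a counter on $R$ kills a counter on $R$.
\end{enumerate}
Moreover, infinitely many firings kill a counter on $R$. We have just seen this when there is a recurrent set, and otherwise the late $B$-firings have nothing else to kill.

Next we show that a late firing moves at most two counters on $R$. By (a), the arcs along which such counters move have nonzero classes on $H$ which agree up to sign. If there were three, then two of them would be equal. Take a simple cycle of $H$ which crosses the first of the two corresponding intervals from $X$ to $Y$. It also crosses the second from $X$ to $Y$, so it returns to $X$ in between. Follow it from the start of the first interval until it first returns to $X$, and close it up inside $X\cap B$. This closed walk in $H$ crosses the first interval once and avoids the second, which contradicts the equality of the classes.

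Together with (iii), this shows that at late times the number of counters on $R$ does not increase, so it is eventually constant. From then on, a firing which moves a counter on $R$ kills one, creates one of the same value, and moves no other counter on $R$. The multiset of values on $R$ is therefore eventually constant. Infinitely many firings have one of these finitely many positive values as their length, contrary to Lemma \ref{finite}.
\end{proof}

\begin{lemma}\label{six}
Consider a greedy reduction with at least $\omega$ steps, and take $\lambda=\omega$.
\begin{enumerate}
\item For every vertex $y$ of $B$ outside $U$, the classes of the edges which carry a counter infinitely often span a subspace of $H^1(B\setminus\{y\},\Q)$ of dimension at least two.
\item We have $\nu_\omega\leq d-6$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that the span has dimension at most one. Then the nonseparating edges of $B$ which carry counters at late times all lie on a common cycle of $H$, and hence in one piece $R$. If there are no such edges, let $R$ be any piece. Then (a) and (b) hold, contrary to Lemma \ref{pieces}.

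(2) Dropping the subscript $\omega$, we must show that $m+\rho\geq6$. Choose an edge of $B$ joining a vertex of $U$ to a vertex $y\notin U$, and let $H=B\setminus\{y\}$. The class of this edge lies in $W$ by Lemma \ref{outer}. It is nonzero, since $B$ is not a bridge by (1), and it restricts to zero on $H$. So $\rho\geq1$, and the image $W_H$ of $W$ in $H^1(H,\Q)$ satisfies
\[
\dim W_H\leq\rho-1 .
\]

Look at a late firing halfway. Every counter which is present after the firing is already present, with the same arc. By Lemma \ref{two}, these counters satisfy two independent relations modulo $W$. Equation \eqref{cut} gives a third relation modulo $W$, which is independent of them because it involves a counter that is being killed. There are at most $m$ counters. Hence $m\geq3$, and halfway through each late firing the classes of the counters span a space of dimension at most $m-3$ modulo $W$.

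If $m=3$, then at late times the class of every counter lies in $W$. By (1) we have $\dim W_H\geq2$, so $\rho\geq3$ as required. If $m\geq5$ there is nothing more to prove. It remains to exclude the case $m=4$, $\rho=1$.

In this case $W_H=0$, so every piece satisfies (a). Let $R$ be a piece which contains the anchors of the greatest number of chips. Any other piece contains the anchors of at most two chips, and only these chips can be counters on it. By \eqref{balance}, we have $\sum_c x_c[\vec e_c]_H=0$ at each late time. Every simple cycle of $H$ lies in one piece, so the same equation holds for the counters on each piece separately. Thus no piece carries exactly one counter, and if a piece carries exactly two, their classes are opposite. On a piece other than $R$, the two counters must be created together and killed together, since otherwise one of them would be left alone. So (b) holds, contrary to Lemma \ref{pieces}.
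\end{proof}

\begin{lemma}\label{upper}
Let $k\geq1$. If a divisor of degree $d$ has a greedy reduction with at least $\omega^k$ steps, then $d\geq2k+5$.
\end{lemma}

\begin{proof}
By Lemma \ref{outer} it suffices to show that $\nu_{\omega^k}\leq d-2k-4$. We use induction on $k$. The case $k=1$ is Lemma \ref{six}.

Let $k\geq2$ and $\lambda=\omega^k$. Choose $n\geq1$ so large that $\mu=\omega^{k-1}\cdot n$ is a late time for $\lambda$. The part of the reduction between times $\omega^{k-1}\cdot(n-1)$ and $\mu$ is a greedy reduction with $\omega^{k-1}$ steps, so $\nu_\mu\leq d-2k-2$ by induction.

A chip which lies in an edge at time $\mu$ is floating at time $\mu$, in that edge, because edges are open. This applies to the chips which are floating at time $\lambda$, whose classes satisfy $\nu_\lambda$ independent relations. It also applies to the counters for $\lambda$ which are present at time $\mu$, and by Lemma \ref{two} these contribute two further independent relations. Hence $\nu_\lambda\leq\nu_\mu-2\leq d-2k-4$.
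\end{proof}

The two bounds meet, and we obtain our main result.

\begin{theorem}\label{main}
For $k\geq1$, there is a divisor of degree $d$ on a metric graph having a greedy reduction with running time at least $\omega^k$ if and only if $d\geq2k+5$. For $d\geq5$, every greedy reduction of a divisor of degree $d$ has running time strictly less than
\[
\omega^{\lfloor (d-3)/2\rfloor},
\]
and this ordinal is the supremum of the running times, even on the single graph $\Gamma_0$.
\end{theorem}

\begin{proof}
The first assertion combines Lemmas \ref{lower} and \ref{upper}. Let $n=\lfloor(d-3)/2\rfloor\geq1$, so that $2(n-1)+5\leq d<2n+5$. By Lemma \ref{upper}, all running times are less than $\omega^n$. By Lemma \ref{lower}, for every $N$ some running time on $\Gamma_0$ is at least $\omega^{n-1}\cdot N$, and these ordinals have supremum $\omega^n$.
\end{proof}

\section{Running Time and the Genus}

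We now fix the graph. Define
\[
\gamma(\Gamma,q)=\max_B\ \dim H^1(B\setminus\{r_B\},\Q),
\]
where $B$ ranges over the blocks of $\Gamma$. For example, $\gamma(\Gamma_0,q)=2$. We show that every graph with $\gamma\geq2$ behaves like $\Gamma_0$, at the cost of a bounded number of chips.

\begin{lemma}\label{general}
Suppose that $\gamma(\Gamma,q)\geq2$. If $k\geq1$ and $d\geq2k+2\#V+\#E$, then some divisor of degree $d$ on $\Gamma$ has a greedy reduction with at least $\omega^k$ steps.
\end{lemma}

\begin{proof}
Choose a block $B$ such that $B\setminus\{r_B\}$ has genus at least two. This space is connected, so it contains a subgraph $K$ homeomorphic to a theta graph, a figure eight, or two disjoint circles joined by a path. In each case some vertex $w$ meets at least three edges of $K$. In each case, moreover, any arc of $K$ can be reached from any other by a walk in $K$ which never immediately retraces an edge.

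Fix an arc of $K$, called the \emph{store}. Place $2k$ chips at its head, and two chips at every other vertex of $K$. Each of these chips will stay close to its vertex. When such a chip is at distance $x>0$ from its vertex, we again call it a counter of value $x$, on the arc pointing to that vertex. Also place a \emph{helper} chip at the midpoint of every edge of $B$. We have used at most $2k+2\#V+\#E$ chips, and any others are ignored.

Let $v$ be a vertex of $K$. To \emph{fire at $v$}, choose for each edge of $B$ at $v$ a chip on that edge or at $v$, and push these chips along their edges away from $v$. The set $X$ consists of the segments from $v$ to the chosen chips, together with the components of $\Gamma\setminus\{v\}$ which do not meet $B$. Since $B$ is a block and $v\neq r_B$, the set $Y$ is connected and contains $q$. We use three kinds of firing. On each edge which is not mentioned, we choose the helper.

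\smallskip
\emph{Transport.} Let $\vec e\,'$ enter $v$ and let $\vec e$ leave $v$, along different edges of $K$. Fire at $v$, using a counter on $\vec e$ and sending a chip from $v$ into $e'$. This replaces the counter by one of the same value on $\vec e\,'$. By repeating this, we can carry a counter from any arc of $K$ to any other in at most $2\#E$ firings.

\emph{Copying.} Fire at $w$, using a counter of value $x$ on an arc of $K$ leaving $w$, and sending chips from $w$ into two other edges of $K$. This replaces the counter by two counters of value $x$.

\emph{Subtraction.} Fire at $w$, using counters of values $x<x'$ on two arcs of $K$ leaving $w$, and sending a chip from $w$ into a third edge of $K$. This leaves counters of values $x$ and $x'-x$.
\smallskip

Each of these firings kills a counter, so it is maximal. Between operations we keep all counters in the store, carrying them to $w$ and back as needed.

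We define a procedure $Q_i$ which acts on a stored pair of counters with values $(s,\phi s)$, for any small $s>0$. It consists of $\omega$ repetitions of the following. Perform two subtractions, which multiplies both values of the pair by $\phi^2$. Then, if $i>1$, copy both counters and apply $Q_{i-1}$ to the copies.

By induction, $Q_i$ takes $\omega^i$ steps and involves at most $2i$ counters at any time. At its end, all of the chips which served as its counters are back at their vertices. Apart from its call to $Q_{i-1}$, the first repetition has total firing length at most $As$, where $A$ depends only on $\Gamma$. Hence the total firing length of $Q_i$ is at most $A_is$, where $A_0=0$ and $A_i=(A+A_{i-1})/(1-\phi^2)$.

Choose $s$ with $(A_k+1)s<\ell/2$. In the initial divisor, displace two of the chips at the head of the store so that they form a stored pair $(s,\phi s)$. Now perform $Q_k$. No helper reaches a vertex. After each firing there are at most $2k$ counters, of which at most two are outside the store. A firing at $v$ kills no counter belonging to $v$, so the chips which it sends out of $v$ are available. Thus all of the firings are legal.
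\end{proof}

\begin{theorem}\label{dichotomy}
Let $\Gamma$ be a metric graph with base point $q$, and let $\kappa=2\#V+\#E$.
\begin{enumerate}
\item If $\gamma(\Gamma,q)\leq1$, then every greedy reduction on $\Gamma$ terminates in finitely many steps.
\item If $\gamma(\Gamma,q)\geq2$, then for $d\geq\kappa+2$ the supremum $T(d)$ of the running times of divisors of degree $d$ on $\Gamma$ satisfies
\[
\omega^{\lfloor(d-\kappa)/2\rfloor}\leq T(d)\leq\omega^{\lfloor(d-3)/2\rfloor}.
\]
\end{enumerate}
The first case holds whenever the genus is at most two. The second occurs in every genus $g\geq3$.
\end{theorem}

\begin{proof}
If there is an infinite reduction, then Lemma \ref{six}(1) with $y=r_B$ gives $\gamma(\Gamma,q)\geq2$. This proves (1). Part (2) combines Lemma \ref{general} and Theorem \ref{main}.

If a block contains a cycle, then it contains a cycle through its root, so deleting the root lowers its genus. Hence $\gamma\leq1$ in genus at most two. For $g\geq3$, adding $g-3$ edges from $u$ to $v$ to $\Gamma_0$ gives a graph of genus $g$ with $\gamma=g-1\geq2$.
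\end{proof}

This settles Norine's question in every genus. For $g\leq2$ all running times are finite. For each $g\geq3$ their supremum is $\omega^\omega$, so there is no bound $\omega^{f(g)}$ with $f(g)$ finite.

One constant remains undetermined. For a fixed pair $(\Gamma,q)$ with $\gamma\geq2$, let $d_k$ be the least degree which permits a reduction with $\omega^k$ steps. We have shown that $5\leq d_k-2k\leq\kappa$, with equality on the left for $\Gamma_0$. Can the behavior of $d_k-2k$ for large $k$ be read off from the underlying graph?

\end{document}
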